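\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{TN}{Tietze--Nakajima theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bx}{\mathscr{B}_X}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{L\'evy--Prokhorov isometries over arbitrary metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geh\'er and Titkos proved that every surjective L\'evy--Prokhorov isometry of the space of probability measures on a separable real Banach space is a push-forward, and asked what happens over other complete separable metric spaces. We show that no assumption on the underlying space is needed. For arbitrary metric spaces $X$ and $Y$, the surjective L\'evy--Prokhorov isometries between the spaces of separably supported Borel probability measures are exactly the push-forwards by bijections $X\to Y$ preserving the truncated distance $\min\{d,1\}$. In fact, a bijection is a push-forward as soon as it respects the L\'evy--Prokhorov metric along one sequence of scales tending to zero. We also remove the hypothesis of surjectivity for self-maps when $X$ is proper and geodesic and has a cocompact isometry group. This covers all finite dimensional normed spaces, and none of the three conditions can be omitted.
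\end{abstract}

\maketitle

\section{Introduction}

Distance preserving maps often respect much more than the distance. By the Mazur--Ulam theorem, the metric of a real normed space determines its affine structure, and by the Banach--Stone theorem, the Banach space $C(K)$ determines the compact Hausdorff space $K$. Results of the same flavour hold for spaces of probability measures. On the real line, the surjective isometries were described by Dolinar and Moln\'ar \cite{DM} for the Kolmogorov--Smirnov metric, by Moln\'ar \cite{Mo} for the L\'evy metric, and by Geh\'er \cite{Ge} for the Kuiper metric. A survey is given in \cite{Vi}.

We are concerned with the \emph{L\'evy--Prokhorov metric} \cite{Pr}, which makes sense over any metric space $(X,d)$ and metrises weak convergence when $X$ is separable. Writing $\bx$ for the Borel $\sigma$-algebra and $A^\eps:=\{x\in X\mid d(x,a)<\eps\text{ for some }a\in A\}$, it is given by
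\[
\pi(\mu,\nu):=\inf\{\eps>0\mid \mu(A)\le\nu(A^\eps)+\eps\ \text{ for all }A\in\bx\}.
\]
The closest earlier result is the theorem of Geh\'er and Titkos \cite{GT}: \emph{if $X$ is a separable real Banach space, then each surjective $\pi$-isometry of the space of Borel probability measures on $X$ is the push-forward by a surjective affine isometry of $X$.} They end their paper by asking for a description over other classes of complete separable metric spaces. The only further case we know to have been settled is that of a countable set with the discrete metric, where $\pi$ is the total variation distance. There Geh\'er, Titkos and Virosztek \cite{GTV1} determined all isometries, surjective or not. Thus one is led to the following question.
\begin{center}
\emph{Over which metric spaces is every surjective L\'evy--Prokhorov isometry\\ a push-forward, and when is the word ``surjective'' redundant?}
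\end{center}

For Wasserstein metrics the answer to the first half depends on the space. There are isometries which are not push-forwards for the quadratic Wasserstein metric over $\mathbb{R}^n$ \cite{Klo}, and isometries which split Dirac measures for the $1$-Wasserstein metric over $[0,1]$ \cite{GTV2}. On the other hand, Balogh, Str\"oher, Titkos and Virosztek \cite{BSTV} recently proved rigidity over a generic compact metric space. We show that for the L\'evy--Prokhorov metric the answer is: \emph{over all metric spaces}. As for the second half, we prove that surjectivity is automatic over every proper geodesic space with a cocompact isometry group. To our knowledge this is new even for $X=\mathbb{R}$.

The proof in \cite{GT} first recognises Dirac measures through the relation $\pi(\mu,\nu)=1$, and then recovers the atoms of a finitely supported measure one by one, using the convex hull of its support. In general there are no convex hulls in $X$, and if $\operatorname{diam}X<1$, then no two measures are at distance one. We therefore argue in the opposite order. We first prove that the isometry is affine, and Dirac measures are identified only at the end, as extreme points. The outside ingredient is the classical theorem of Tietze and Nakajima on locally convex sets.

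\section{The setting and the statement of the results}\label{s:setting}

All metric spaces are non-empty, and their metrics are denoted by $d$. We put $D_r(x):=\{y\in X\mid d(x,y)\le r\}$. A set is \emph{$\eps$-separated} if its distinct points are at distance at least $\eps$.

Let $\cP_X$ be the set of those Borel probability measures on $X$ which are concentrated on a closed separable subset. If $X$ is separable, these are all the Borel probability measures; the non-separable case is commented on in Section \ref{s:remarks}. The \emph{support} $S_\mu$ of $\mu\in\cP_X$ consists of the points all of whose open neighbourhoods have positive measure, and $\mu(S_\mu)=1$. We write $\delta_x$ for the Dirac measure at $x$, and $\cF_X$ for the set of finitely supported measures. For a closed set $E\subseteq X$ we identify $\cP_E$ with $\{\mu\in\cP_X\mid\mu(E)=1\}$, which does not affect $\pi$.

We use the following standard facts, see \cite[Section 6]{Bi}. The function $\pi$ is a metric on $\cP_X$ bounded by $1$, the set $\cF_X$ is dense in $\cP_X$, and
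\begin{equation}\label{dirac}
\pi(\delta_x,\delta_{x'})=\min\{d(x,x'),1\}\qquad(\forall\;x,x'\in X).
\end{equation}
If $X$ is complete and separable, then $\cP_X$ is complete, and if $X$ is compact, then so is $\cP_X$. Topological notions in $\cP_X$ refer to $\pi$, while convexity refers to the usual convex combinations of measures. The closed ball in $\cP_X$ with centre $\nu$ and radius $r$ is denoted by $\cD_r(\nu)$.

A \emph{$\pi$-isometry} is a map $\varphi\colon\cP_X\to\cP_Y$, not necessarily onto, which preserves $\pi$. A continuous map $\psi\colon X\to Y$ gives rise to the \emph{push-forward} $\psi_\#\colon\cP_X\to\cP_Y$, where $(\psi_\#\mu)(A):=\mu(\psi^{-1}[A])$.

\begin{maintheorem}
Let $X$ and $Y$ be arbitrary metric spaces. A map $\varphi\colon\cP_X\to\cP_Y$ is a surjective $\pi$-isometry if and only if $\varphi=\psi_\#$ for a bijection $\psi\colon X\to Y$ satisfying
\begin{equation}\label{trunc}
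\min\{d(\psi(x),\psi(x')),1\}=\min\{d(x,x'),1\}\qquad(\forall\;x,x'\in X).
\end{equation}
If $X$ and $Y$ are length spaces, then $\psi$ is an isometry. If they are real normed spaces, then $\psi$ is an affine isometry.
\end{maintheorem}

So $(\cP_X,\pi)$ determines $(X,\min\{d,1\})$ up to isometry, and these two spaces have the same isometry group. The truncation cannot be avoided, as $\pi$ does not change when $d$ is replaced by $\min\{d,1\}$. The theorem of \cite{GT} is the case where $X=Y$ is a separable Banach space.

We shall deduce the Main Theorem from a stronger statement, in which only a sequence of small scales is involved.

\begin{theorem}\label{t:scales}
Let $X$ and $Y$ be metric spaces, and let $(r_k)$ and $(s_k)$ be sequences in $(0,1)$ tending to $0$. Suppose that a bijection $\varphi\colon\cP_X\to\cP_Y$ satisfies
\begin{equation}\label{scales}
\pi(\mu,\nu)\le r_k\iff\pi(\varphi(\mu),\varphi(\nu))\le s_k\qquad(\forall\;\mu,\nu\in\cP_X,\ k\in\mathbb{N}).
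\end{equation}
Then $\varphi=\psi_\#$ for a homeomorphism $\psi\colon X\to Y$.
\end{theorem}

Recall that $X$ is \emph{proper} if its closed balls are compact, and \emph{geodesic} if any two points $x,x'$ are joined by a curve of length $d(x,x')$. We call $X$ \emph{cocompact} if there is a $\kappa>0$ such that for all $x,x'\in X$ some surjective isometry $g\colon X\to X$ satisfies $d(g(x),x')\le\kappa$. For proper spaces this says that the translates of some compact set under the isometry group cover $X$.

\begin{theorem}\label{t:onto}
Let $X$ be a proper, geodesic and cocompact metric space. Then every $\pi$-isometry $\varphi\colon\cP_X\to\cP_X$ is surjective. Consequently, $\varphi=\psi_\#$ for a surjective isometry $\psi$ of $X$.
\end{theorem}

This applies to finite dimensional normed spaces, connected homogeneous Riemannian manifolds, Carnot groups, universal covers of closed connected Riemannian manifolds, and Cayley graphs of finitely generated groups (with their edges included).

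Theorem \ref{t:scales} and the Main Theorem are proved in Section \ref{s:main}, and Theorem \ref{t:onto} in Section \ref{s:onto}. The last section shows that the hypotheses are needed.

\section{Proof of the Main Theorem}\label{s:main}

There are four major steps. Balls in $\cP_Y$ are convex, so a map satisfying \eqref{scales} sends an intersection of closed balls of radius $r_k$ to a convex set. The first step allows us to draw the same conclusion for closed connected sets which are only \emph{locally} such intersections. In the second we find enough sets of this kind to see that $\varphi[\cP_E]$ is convex for every finite $E$. The third step turns this into affinity, and the last one produces $\psi$.

\subsection{First major step: from local to global convexity}

We start with some elementary properties of $\pi$. Part (d) is a variant of \cite[Proposition 3.6]{GT}. We write $a_+:=\max\{a,0\}$.

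\begin{proposition}\label{p:basic}
Let $X$ be a metric space, and let all measures below belong to $\cP_X$.
\begin{itemize}
\item[(a)] For $t\in[0,1]$ we have
\[
\pi\big((1-t)\mu+t\nu,(1-t)\mu'+t\nu'\big)\le\max\{\pi(\mu,\mu'),\pi(\nu,\nu')\}.
\]
In particular, the balls of $\cP_X$ are convex.
\item[(b)] We have $\pi(\mu,\nu)\le\sup_{A\in\bx}|\mu(A)-\nu(A)|$. In particular, $t\mapsto(1-t)\mu+t\nu$ is $1$-Lipschitz on $[0,1]$.
\item[(c)] If $F\subseteq X$ is closed, then $\mu\mapsto\mu(F)$ is upper semicontinuous.
\item[(d)] Let $r>0$ and $\nu=\sum_{i=0}^nq_i\delta_{x_i}$, where $q_i\ge0$ and $d(x_i,x_j)>2r$ for $i\ne j$. Then
\begin{equation}\label{ball}
\pi(\nu,\eta)\le r\iff\sum_{i=0}^n\big(q_i-\eta(D_r(x_i))\big)_+\le r.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
For (a), take any $\eps$ larger than the maximum and form the convex combination of the inequalities $\mu(A)\le\mu'(A^\eps)+\eps$ and $\nu(A)\le\nu'(A^\eps)+\eps$. Part (b) follows from $A\subseteq A^\eps$. If $\mu_n\to\mu$, then $\limsup_n\mu_n(F)\le\mu(F^\eps)+\eps$ for each $\eps>0$, and $\eps\downarrow0$ gives (c).

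In (d), the inequality $\pi(\nu,\eta)\le r$ means that $\nu(A)\le\eta(A^\eps)+\eps$ for all $\eps>r$ and $A\in\bx$. It suffices to test the sets $A=\{x_i\mid i\in I\}$ with $I\subseteq\{0,\dots,n\}$. As $\eps\downarrow r$, the sets $A^\eps$ decrease to the disjoint union of the balls $D_r(x_i)$, $i\in I$. So the condition is that $\sum_{i\in I}(q_i-\eta(D_r(x_i)))\le r$ for every $I$, and maximising over $I$ gives \eqref{ball}.
\end{proof}

A subset $\cC$ of $\cP_Y$, or of $\mathbb{R}^n$, is \emph{locally convex} if for each $p\in\cC$ there are a neighbourhood $\cU$ of $p$ and a convex set $\mathcal{K}$ with
\[
\cC\cap\cU\subseteq\mathcal{K}\subseteq\cC.
\]
Equivalently, all sufficiently small balls centred at $p$ meet $\cC$ in a convex set. The following result is from \cite{Ti,Na}; see \cite{BK} for a modern account.

\begin{TN}
A closed, connected and locally convex subset of $\mathbb{R}^n$ is convex.
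\end{TN}

Klee \cite{Kle} extended this theorem to topological vector spaces. For completeness, we derive the version we need from the planar case.

\begin{lemma}\label{l:TN}
For every metric space $Y$, a closed, connected and locally convex set $\cC\subseteq\cP_Y$ is convex.
\end{lemma}

\begin{proof}
For $\alpha,\beta\in\cC$ write $\alpha\sim\beta$ if the segment between them lies in $\cC$. This relation is reflexive and symmetric. To see that it is transitive, let $\alpha\sim\beta\sim\gamma$. Take a closed triangle $T\subseteq\mathbb{R}^2$ with vertices $a,b,c$, and let $\Lambda\colon T\to\cP_Y$ be the affine map sending them to $\alpha,\beta,\gamma$. It is continuous by Proposition \ref{p:basic}(b). Hence $\Lambda^{-1}[\cC]$ is a closed and locally convex subset of the plane, and it contains the sides $[a,b]$ and $[b,c]$. Let $Q$ be its connected component containing these sides. Then $Q$ is closed. It is also locally convex, because a convex subset of $\Lambda^{-1}[\cC]$ which meets $Q$ is contained in $Q$. By the Tietze--Nakajima theorem $[a,c]\subseteq Q$, and so $\alpha\sim\gamma$.

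Local convexity makes each equivalence class relatively open in $\cC$. Since $\cC$ is connected, all its points are equivalent.
\end{proof}

\subsection{Second major step: measures on a fixed finite set}

We thicken the points of a finite set to small balls, and put a prescribed mass near one additional point. The additional point is what allows two balls of $\cP_X$ to cut out the resulting set of measures locally.

\begin{lemma}\label{l:twoballs}
Let $n\ge1$, $0<c<1$ and $0<r<\min\{c,1-c\}$. Let $x_0,\dots,x_n\in X$ satisfy $d(x_i,x_j)>2r$ for $i\ne j$, and put
\[
\cS_r:=\Big\{\eta\in\cP_X\;\Big|\;\eta(D_r(x_0))=1-c,\ \ \sum_{i=1}^n\eta(D_r(x_i))=c\Big\}.
\]
Then $\cS_r$ is closed and connected. Moreover, for each $\eta_0\in\cS_r$ there are $\nu^+,\nu^-\in\cP_X$ and a neighbourhood $\cU$ of $\eta_0$ such that
\begin{equation}\label{sandwich}
\cS_r\cap\cU\subseteq\cD_r(\nu^+)\cap\cD_r(\nu^-)\subseteq\cS_r.
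\end{equation}
\end{lemma}

\begin{proof}
Write $m_i(\eta):=\eta(D_r(x_i))$. The balls $D_r(x_i)$ are disjoint, so
\begin{equation}\label{ineq}
\eta\in\cS_r\iff m_0(\eta)\ge1-c\ \text{ and }\ \sum_{i=1}^nm_i(\eta)\ge c.
\end{equation}
Each $m_i$ is upper semicontinuous, so $\cS_r$ is closed. It is convex, and hence connected by Proposition \ref{p:basic}(b). On $\cS_r$ we have $m_i=1-\sum_{j\ne i}m_j$, so the restriction of $m_i$ to $\cS_r$ is lower semicontinuous as well, and thus continuous.

Let $a_i:=m_i(\eta_0)$, and define the probability measures
\begin{align*}
\nu^+&:=(1-c-r)\delta_{x_0}+\sum_{i=1}^n\Big(a_i+\frac rn\Big)\delta_{x_i},\\
\nu^-&:=(1-c+r)\delta_{x_0}+\sum_{i=1}^n\Big(1-\frac rc\Big)a_i\,\delta_{x_i}.
\end{align*}
If $\eta\in\cD_r(\nu^+)$, then the terms with $i\ge1$ in \eqref{ball} give $c+r-\sum_{i=1}^nm_i(\eta)\le r$. If $\eta\in\cD_r(\nu^-)$, then the term with $i=0$ gives $1-c+r-m_0(\eta)\le r$. By \eqref{ineq} this proves the second inclusion in \eqref{sandwich}.

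By continuity, $\eta_0$ has a neighbourhood $\cU$ such that every $\eta\in\cS_r\cap\cU$ satisfies
\[
\Big(1-\frac rc\Big)a_i\le m_i(\eta)\le a_i+\frac rn\qquad(1\le i\le n);
\]
the lower bound is automatic when $a_i=0$. For such an $\eta$ we evaluate the sum in \eqref{ball}. For $\nu^+$ the term with $i=0$ vanishes, and the others add up to $(c+r)-c=r$. For $\nu^-$ the term with $i=0$ equals $r$, and the others vanish. This proves the first inclusion.
\end{proof}

From now on, until Theorem \ref{t:scales} is proved, $\varphi\colon\cP_X\to\cP_Y$ is a bijection satisfying \eqref{scales}. As $r_k,s_k\to0$, it is a homeomorphism, and
\begin{equation}\label{ballimage}
\varphi[\cD_{r_k}(\nu)]=\cD_{s_k}(\varphi(\nu))\qquad(\forall\;\nu\in\cP_X,\ k\in\mathbb{N}).
\end{equation}

\begin{proposition}\label{p:convex}
For every finite set $E=\{x_1,\dots,x_n\}\subseteq X$ the set $\varphi[\cP_E]$ is convex.
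\end{proposition}

\begin{proof}
If $E=X$, then $\varphi[\cP_E]=\cP_Y$. Otherwise choose $x_0\in X\setminus E$, and fix $c\in(0,1)$. For all sufficiently large $k$, Lemma \ref{l:twoballs} applies with $r=r_k$. The set $\varphi[\cS_{r_k}]$ is then closed and connected. By \eqref{sandwich}, \eqref{ballimage} and the convexity of balls in $\cP_Y$, it is locally convex. Hence it is convex by Lemma \ref{l:TN}. The intersection of the sets $\cS_{r_k}$ over these $k$ is
\[
\mathcal{T}_c:=\{\eta\in\cP_X\mid\eta(\{x_0\})=1-c,\ \eta(E)=c\}.
\]
As $\varphi$ is injective, $\varphi[\mathcal{T}_c]$ is the intersection of the sets $\varphi[\cS_{r_k}]$, and is therefore convex.

Now let $\mu,\nu\in\cP_E$ and $t\in[0,1]$. The measures $\mu_c:=c\mu+(1-c)\delta_{x_0}$ and $\nu_c:=c\nu+(1-c)\delta_{x_0}$ belong to $\mathcal{T}_c$, and hence so does
\[
\eta_c:=\varphi^{-1}\big((1-t)\varphi(\mu_c)+t\varphi(\nu_c)\big).
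\]
Let $c\uparrow1$. By Proposition \ref{p:basic}(a),(b) and the continuity of $\varphi$ and $\varphi^{-1}$, the measures $\eta_c$ converge to $\eta:=\varphi^{-1}((1-t)\varphi(\mu)+t\varphi(\nu))$. Since $\eta_c(E)=c$, Proposition \ref{p:basic}(c) gives $\eta(E)=1$, as required.
\end{proof}

\subsection{Third major step: the map is affine}

By Proposition \ref{p:convex}, a segment in $\varphi[\cP_E]$ pulls back to a curve in $\cP_E$. Along such a curve mass can only jump between the points of $E$, and this lets us read off the weights.

\begin{proposition}\label{p:affine}
The map $\varphi$ preserves convex combinations.
\end{proposition}

\begin{proof}
The inverse of $\varphi$ satisfies \eqref{scales} with the two sequences interchanged, and a bijection is affine if and only if its inverse is. So we may assume that $r_k\le s_k$ for infinitely many $k$. We claim that
\begin{equation}\label{affine}
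\varphi\Big(\sum_{i=1}^np_i\delta_{x_i}\Big)=\sum_{i=1}^np_i\,\varphi(\delta_{x_i})
\end{equation}
whenever the points $x_i$ are distinct, $p_i>0$ and $\sum_ip_i=1$. We may suppose that $n\ge2$. Let $E:=\{x_1,\dots,x_n\}$, let $\sigma$ be the right-hand side of \eqref{affine}, and put $\eta:=\varphi^{-1}(\sigma)$.

Fix $j$, and take $k$ such that $r_k\le s_k$ and all distances between distinct points of $E$ exceed $2r_k$. We can write $\sigma=p_j\varphi(\delta_{x_j})+(1-p_j)\sigma'$ with $\sigma'\in\cP_Y$. Divide the segment from $\varphi(\delta_{x_j})$ to $\sigma$ into $N:=\lceil(1-p_j)/s_k\rceil$ equal parts. By Proposition \ref{p:basic}(b), consecutive division points are at distance at most $(1-p_j)/N\le s_k$. By Proposition \ref{p:convex} and \eqref{scales}, their preimages
\[
\delta_{x_j}=\eta_0,\ \eta_1,\ \dots,\ \eta_N=\eta
\]
lie in $\cP_E$ and satisfy $\pi(\eta_{l-1},\eta_l)\le r_k$. Since $D_{r_k}(x_j)\cap E=\{x_j\}$, formula \eqref{ball} yields $\eta_{l-1}(\{x_j\})-\eta_l(\{x_j\})\le r_k\le s_k$. Summing over $l$ we get
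\[
\eta(\{x_j\})\ge1-Ns_k\ge p_j-s_k.
\]
Here $k$ can be arbitrarily large, so $\eta(\{x_j\})\ge p_j$ for every $j$. The weights $p_j$ add up to $1$, hence $\eta=\sum_jp_j\delta_{x_j}$, which is \eqref{affine}.

It follows that $\varphi((1-t)\mu+t\nu)=(1-t)\varphi(\mu)+t\varphi(\nu)$ for $\mu,\nu\in\cF_X$. By the density of $\cF_X$, the continuity of $\varphi$ and Proposition \ref{p:basic}(a), this extends to $\cP_X$.
\end{proof}

\subsection{Final major step: the underlying map}

\begin{proof}[Proof of Theorem \ref{t:scales}]
The extreme points of $\cP_X$ are the Dirac measures. Indeed, these are clearly extreme. If $\mu$ is not a Dirac measure, then $S_\mu$ has at least two points, so $0<\mu(A)<1$ for some ball $A$. Then $\mu$ is a proper convex combination of its normalised restrictions to $A$ and $X\setminus A$.

An affine bijection matches extreme points with extreme points. So by Proposition \ref{p:affine} there is a bijection $\psi\colon X\to Y$ with $\varphi(\delta_x)=\delta_{\psi(x)}$. By \eqref{dirac} and \eqref{scales},
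\[
d(x,x')\le r_k\iff d(\psi(x),\psi(x'))\le s_k,
\]
so $\psi$ is a homeomorphism. Moreover, $(\psi^{-1}[B])^{r_k}\subseteq\psi^{-1}[B^\eps]$ for all $B\subseteq Y$ and $\eps>s_k$. Hence $\pi(\mu,\nu)<r_k$ implies $\pi(\psi_\#\mu,\psi_\#\nu)\le\max\{r_k,s_k\}$, and $\psi_\#$ is continuous. The continuous affine maps $\varphi$ and $\psi_\#$ agree on Dirac measures, hence on $\cF_X$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A surjective $\pi$-isometry satisfies \eqref{scales} with $r_k=s_k=1/(k+2)$. So it equals $\psi_\#$ for a bijection $\psi$, and \eqref{dirac} gives \eqref{trunc}. Conversely, a bijection satisfying \eqref{trunc} is a homeomorphism with $\psi[A^\eps]=\psi[A]^\eps$ for $0<\eps\le1$. Therefore $\psi_\#$ is a surjective $\pi$-isometry.

A bijection satisfying \eqref{trunc} and its inverse both preserve the length of curves, since lengths can be computed from partitions with steps shorter than $1$. Thus between length spaces $\psi$ is an isometry. Between real normed spaces it is then affine, by the Mazur--Ulam theorem.
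\end{proof}

\section{Proof of automatic surjectivity}\label{s:onto}

A distance preserving self-map of a compact metric space is onto \cite[Theorem 1.6.14]{BBI}. The classical reason is that the image of an $\eps$-separated set of largest cardinality is again such a set, and so comes within $\eps$ of every point. This settles Theorem \ref{t:onto} for bounded $X$, as $\cP_X$ is then compact. \emph{For the rest of this section $X$ is unbounded, proper, geodesic, and cocompact with constant $\kappa$.}

We adapt the classical argument in three steps. First we find relatively compact subsets of $\cP_X$ which every $\pi$-isometry maps into one another. Then we count separated sets twice, once in $X$ and once in $\cP_X$.

For a $\pi$-isometry $\varphi\colon\cP_X\to\cP_X$ we write $K_x:=S_{\varphi(\delta_x)}$. By \cite[Proposition 3.1]{GT}, two probability measures on a complete separable metric space are at $\pi$-distance $1$ if and only if the distance between their supports is at least $1$. Together with \eqref{dirac} this gives
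\begin{equation}\label{far}
d(x,x')\ge1,\quad y\in K_x,\quad y'\in K_{x'}\quad\Longrightarrow\quad d(y,y')\ge1.
\end{equation}

\subsection{First major step: motions without jumps}

Call a family $(\mu_s)_{s\in[0,R]}$ in $\cP_X$ a \emph{flow} if
\[
\mu_s(A)\le\mu_{s'}(A^\tau)\qquad(\forall\;A\in\bx,\ s,s'\in[0,R],\ \tau>|s-s'|).
\]
These are the $1$-Lipschitz curves for the $\infty$-Wasserstein distance, but we only use the definition. Let $\cW_R(\mu)$ be the set of endpoints $\mu_R$ of flows on $[0,R]$ with $\mu_0=\mu$.

\begin{proposition}\label{p:flows}
Let $R,R'\ge0$, $x\in X$ and $\mu,\nu\in\cP_X$.
\begin{itemize}
\item[(a)] If $\nu\in\cW_R(\mu)$, then $\mu\in\cW_R(\nu)$ and $\cW_{R'}(\nu)\subseteq\cW_{R+R'}(\mu)$.
\item[(b)] If $\nu\in\cW_R(\mu)$, then for each $y\in S_\nu$ there is a $y'\in S_\mu$ with $d(y,y')\le R$.
\item[(c)] $\cW_R(\delta_x)=\cP_{D_R(x)}$.
\end{itemize}
\end{proposition}

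\begin{proof}
Flows can be reversed, and they can be concatenated because $(A^\tau)^{\tau'}\subseteq A^{\tau+\tau'}$. This proves (a). In (b) we have $\nu(S_\mu^\tau)=1$ for all $\tau>R$. So each point of $S_\nu$ is at distance at most $R$ from $S_\mu$, and this distance is attained since $X$ is proper.

One inclusion in (c) follows from (b). For the other, let $\Gamma$ be the space of $1$-Lipschitz curves $\gamma\colon[0,R]\to X$ with $\gamma(0)=x$, equipped with the uniform metric, and put $e_s(\gamma):=\gamma(s)$. The space $\Gamma$ is compact by the Arzel\`a--Ascoli theorem, and $e_R$ maps it onto $D_R(x)$ since $X$ is geodesic. The range of $(e_R)_\#\colon\cP_\Gamma\to\cP_{D_R(x)}$ is compact and contains all finitely supported measures, so it is the whole of $\cP_{D_R(x)}$. Finally, for each $\lambda\in\cP_\Gamma$ the measures $(e_s)_\#\lambda$ form a flow starting from $\delta_x$, because $e_s^{-1}[A]\subseteq e_{s'}^{-1}[A^\tau]$ for $\tau>|s-s'|$.
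\end{proof}

The next lemma is the heart of this section. Informally, a step of $\pi$-length $\eps$ allows a mass $\eps$ to jump arbitrarily far. We spend this allowance by sending a mass $\eps$ to a new, very distant place at every step, so that almost nothing else can jump in the image.

\begin{lemma}\label{l:flows}
Every $\pi$-isometry $\varphi\colon\cP_X\to\cP_X$ maps flows to flows. In particular,
\begin{equation}\label{W}
\varphi[\cW_R(\mu)]\subseteq\cW_R(\varphi(\mu))\qquad(\forall\;\mu\in\cP_X,\ R\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Since flows can be restricted to subintervals and reversed, it suffices to show that
\begin{equation}\label{goal}
\varphi(\mu_R)(A)\le\varphi(\mu_0)(A^\tau)
\end{equation}
for every flow $(\mu_s)_{s\in[0,R]}$, every $\tau>R>0$ and every $A\in\bx$. Exhausting $A$ by bounded sets, we may assume that $A$ is bounded. Let $N\in\mathbb{N}$ be so large that the numbers
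\[
\eps:=R/N,\qquad t:=\eps+N^{-2}
\]
satisfy $t<1$ and $(N+1)t<\tau$. Put $\vartheta_0:=\mu_0$. We shall choose $z_1,\dots,z_N\in X$ successively so that the measures $\vartheta_i:=(1-\eps)\mu_{i\eps}+\eps\delta_{z_i}$ satisfy
\begin{equation}\label{step}
\varphi(\vartheta_i)(B)\le\varphi(\vartheta_{i-1})(B^t)+2N^{-2}\qquad(\forall\;B\in\bx,\ B\subseteq A^\tau).
\end{equation}

Suppose that $\vartheta_{i-1}$ is given. Take a bounded Borel set $M\supseteq A^\tau$ such that $\varphi(\vartheta_{i-1})(X\setminus M)\le N^{-2}$. Being unbounded, $X$ contains an infinite $1$-separated set $Z$. The $2$-neighbourhood $M^2$ of $M$ is totally bounded, so by \eqref{far} it meets $K_z$ for only finitely many $z\in Z$. Choose $z_i$ with $K_{z_i}\cap M^2=\emptyset$, and let $G:=(K_{z_i})^1$. Then $G^t\cap M=\emptyset$, and hence
\[
\varphi(\vartheta_{i-1})(G^t)\le N^{-2}.
\]
On the other hand, $\pi(\varphi(\delta_{z_i}),\varphi(\vartheta_i))=\pi(\delta_{z_i},\vartheta_i)\le1-\eps$. Testing with the set $K_{z_i}$ gives $1\le\varphi(\vartheta_i)(G)+u$ for all $u\in(1-\eps,1)$, that is,
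\[
\varphi(\vartheta_i)(G)\ge\eps.
\]
Finally, for all $H\in\bx$ and $u>\eps$ the flow property gives
\[
\vartheta_i(H)\le(1-\eps)\mu_{(i-1)\eps}(H^u)+\eps\le\vartheta_{i-1}(H^u)+u,
\]
so $\pi(\varphi(\vartheta_i),\varphi(\vartheta_{i-1}))\le\eps<t$. A Borel set $B\subseteq A^\tau$ is disjoint from $G$, and therefore
\begin{align*}
\varphi(\vartheta_i)(B)+\eps\le\varphi(\vartheta_i)(B\cup G)&\le\varphi(\vartheta_{i-1})(B^t\cup G^t)+t\\
&\le\varphi(\vartheta_{i-1})(B^t)+N^{-2}+t.
\end{align*}
This is \eqref{step}.

We have $\pi(\mu_R,\vartheta_N)\le\eps<t$. Using this, and then \eqref{step} for $i=N,\dots,1$ with $B=A^{(N+1-i)t}$, we obtain
\[
\varphi(\mu_R)(A)\le\varphi(\vartheta_N)(A^t)+t\le\varphi(\mu_0)(A^{(N+1)t})+\frac2N+t\le\varphi(\mu_0)(A^\tau)+\frac2N+t.
\]
Letting $N\to\infty$ proves \eqref{goal}.
\end{proof}

\subsection{Second major step: images of Dirac measures are uniformly bounded}

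\begin{lemma}\label{l:diam}
For every $\pi$-isometry $\varphi\colon\cP_X\to\cP_X$ and every $x_0\in X$, the diameter of $K_{x_0}$ is at most $2\kappa+2$.
\end{lemma}

\begin{proof}
As $\delta_x\in\cW_{d(x,x')}(\delta_{x'})$, Lemma \ref{l:flows} and Proposition \ref{p:flows}(b) show that
\begin{equation}\label{lift}
\text{for all $x,x'\in X$ and $y\in K_x$ there is a $y'\in K_{x'}$ with $d(y,y')\le d(x,x')$.}
\end{equation}

Let $y_0,y_0'\in K_{x_0}$ and $R:=d(y_0,y_0')+2\kappa$. For $x\in X$ let $m(x)$ be the largest cardinality of a $1$-separated subset of $D_R(x)$. Every ball $D_R(x)$ is isometric to a subset of the compact set $D_{R+\kappa}(x_0)$, so the integer-valued function $m$ is bounded. It is invariant under surjective isometries of $X$, so it attains its maximum $m^*$ at a point $x$ with $d(x,x_0)\le\kappa$.

By \eqref{lift} there are $y,y'\in K_x$ with $d(y,y_0)\le\kappa$ and $d(y',y_0')\le\kappa$. In particular $y'\in D_R(y)$. Let $\{x_1,\dots,x_{m^*}\}\subseteq D_R(x)$ be $1$-separated, and use \eqref{lift} to choose $y_i\in K_{x_i}$ with $d(y,y_i)\le d(x,x_i)$. By \eqref{far}, the points $y_1,\dots,y_{m^*}$ form a $1$-separated subset of $D_R(y)$ of cardinality $m^*$. As $m(y)\le m^*$, we must have $d(y',y_i)<1$ for some $i$. Now $y'\in K_x$ and $y_i\in K_{x_i}$, so \eqref{far} forces $d(x,x_i)<1$, whence $d(y,y_i)<1$. Thus $d(y,y')<2$ and $d(y_0,y_0')<2\kappa+2$.
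\end{proof}

\subsection{Final major step: the range is dense}

\begin{proof}[Proof of Theorem \ref{t:onto}]
Consider the set
\[
\cM:=\{\chi(\delta_x)\mid x\in X,\ \chi\colon\cP_X\to\cP_X\text{ is a $\pi$-isometry}\}.
\]
Every $\pi$-isometry of $\cP_X$ maps $\cM$ into itself. Put $L:=3\kappa+2$ and fix $x_0\in X$. By Lemma \ref{l:diam} and cocompactness, for each $\mu\in\cM$ there is a surjective isometry $g$ of $X$ such that $g_\#\mu$ belongs to
\[
\cM_0:=\cM\cap\cP_{D_L(x_0)}=\cM\cap\cW_L(\delta_{x_0}).
\]

Let $\varphi\colon\cP_X\to\cP_X$ be a $\pi$-isometry, $\nu\in\cF_X$ and $\eps>0$. By Lemma \ref{l:diam} there is an $R_0$ with $K_{x_0}\cup S_\nu\subseteq D_{R_0}(x_0)$. Then $\nu\in\cW_{2R_0}(\varphi(\delta_{x_0}))$ by Proposition \ref{p:flows}(a),(c). For $\mu\in\cM_0$ we have $\varphi(\mu)\in\cW_L(\varphi(\delta_{x_0}))$ by \eqref{W}. So with $R:=L+2R_0$,
\begin{equation}\label{nu}
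\nu\in\cW_R(\varphi(\mu))\qquad(\forall\;\mu\in\cM_0).
\end{equation}

For $\mu\in\cM$ let $n(\mu)$ be the supremum of the cardinalities of the $\eps$-separated subsets of $(\cW_R(\mu),\pi)$. Clearly $n(g_\#\mu)=n(\mu)$ for every surjective isometry $g$ of $X$. For $\mu\in\cM_0$ the set $\cW_R(\mu)$ lies in the fixed compact set $\cP_{D_{L+R}(x_0)}$. Hence $n$ is bounded on $\cM$, and it attains its maximum $n^*$ at some $\mu\in\cM_0$.

Let $\mathcal{A}\subseteq\cW_R(\mu)$ be an $\eps$-separated set with $n^*$ elements. By \eqref{W}, $\varphi[\mathcal{A}]$ is an $\eps$-separated subset of $\cW_R(\varphi(\mu))$ with $n^*$ elements. Since $\varphi(\mu)\in\cM$, it cannot be enlarged to a bigger one. By \eqref{nu}, some element of $\varphi[\mathcal{A}]$ is therefore at distance less than $\eps$ from $\nu$.

As $\nu\in\cF_X$ and $\eps>0$ were arbitrary, the range of $\varphi$ is dense. It is also closed, because $\cP_X$ is complete. So $\varphi$ is surjective, and the Main Theorem gives the remaining assertion.
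\end{proof}

\section{Concluding remarks}\label{s:remarks}

None of the three hypotheses of Theorem \ref{t:onto} can be omitted. The push-forward by any map $X\to X$ satisfying \eqref{trunc} is a $\pi$-isometry, and it fails to be onto in the following cases:
\begin{itemize}
\item[1)] the forward shift on $\ell^2$, a geodesic space with a transitive isometry group;
\item[2)] the map $n\mapsto2n$ on $\mathbb{Z}$, a proper and cocompact space;
\item[3)] the map $x\mapsto x+1$ on $[0,\infty)$, a proper and geodesic space.
\end{itemize}

Without surjectivity a $\pi$-isometry need not even be affine. For discrete spaces this was shown in \cite{GTV1}, and it also happens over the Banach space $c_0$. Put $J_a(x):=(a,x_1,x_2,\dots)$ for $a\in\mathbb{R}$ and $x\in c_0$, and let
\[
f(\mu):=\pi(\mu,\delta_0),\qquad\varphi(\mu):=(J_{f(\mu)})_\#\mu.
\]
The backward shift is $1$-Lipschitz and pushes $\varphi(\mu)$ to $\mu$, so $\varphi$ does not decrease distances. If $\eps>\pi(\mu,\nu)$, then $|f(\mu)-f(\nu)|<\eps$, and hence $(J_{f(\mu)}^{-1}[A])^\eps\subseteq J_{f(\nu)}^{-1}[A^\eps]$ for all $A$. So $\varphi$ does not increase distances either. The first coordinate is almost surely constant under each measure in the range of $\varphi$, but not under $\frac12\varphi(\delta_0)+\frac12\varphi(\delta_x)$ when $x\ne0$. Thus $\varphi$ is not affine. We do not have a description of all non-surjective $\pi$-isometries over infinite dimensional Banach spaces.

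Theorem \ref{t:scales} also rules out proper similarities. If a bijection $\cP_X\to\cP_Y$ multiplies $\pi$ by a constant $\lambda>0$, then it is a push-forward by that theorem. Since $\pi(\delta_x,(1-t)\delta_x+t\delta_{x'})=t$ for $x\ne x'$ and small $t$, it follows that $\lambda=1$ unless $X$ is a single point.

As observed in \cite{GT}, results of this type pass to dense sets of measures. If $X$ and $Y$ are complete and separable, then a surjective isometry between dense subsets of $\cP_X$ and $\cP_Y$ extends to a surjective isometry of these complete spaces, and so it is the restriction of a push-forward. For instance, this describes the surjective $\pi$-isometries of the set of absolutely continuous probability measures on any complete connected Riemannian manifold.

Finally, the restriction to separably supported measures is a matter of set theory. If there is no real-valued measurable cardinal, then every Borel probability measure on a metric space is of this kind \cite{MS}, and the Main Theorem covers all Borel probability measures. On the other hand, suppose that a set $X$ carries a $\{0,1\}$-valued probability measure $\omega$, defined on all subsets and vanishing on singletons. Give $X$ the discrete metric, so that $\pi$ is the total variation distance, and fix $x\in X$. Every Borel probability measure is uniquely of the form $a\delta_x+b\omega+\rho$ with $\rho$ singular to $\delta_x+\omega$. Interchanging $a$ and $b$ is a surjective isometry which sends $\delta_x$ to $\omega$, and so it is not a push-forward.

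\begin{thebibliography}{99}

\bibitem{BSTV} Z.M. Balogh, E. Str\"oher, T. Titkos and D. Virosztek, \emph{A generic $p$-Wasserstein space is isometrically rigid}, preprint (2026), arXiv:2611.19372.

\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, New York, 1999.

\bibitem{BK} C. Bjorndahl and Y. Karshon, \emph{Revisiting Tietze--Nakajima: local and global convexity for maps}, Canad. J. Math. \textbf{62} (2010), 975--993.

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., Providence, 2001.

\bibitem{DM} G. Dolinar and L. Moln\'ar, \emph{Isometries of the space of distribution functions with respect to the Kolmogorov--Smirnov metric}, J. Math. Anal. Appl. \textbf{348} (2008), 494--498.

\bibitem{Ge} Gy.P. Geh\'er, \emph{Surjective Kuiper isometries}, Houston J. Math. \textbf{44} (2018), 263--281.

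\bibitem{GT} Gy.P. Geh\'er and T. Titkos, \emph{A characterisation of isometries with respect to the L\'evy--Prokhorov metric}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 655--677. Statements are numbered as in arXiv:1701.04267.

\bibitem{GTV1} Gy.P. Geh\'er, T. Titkos and D. Virosztek, \emph{On isometric embeddings of Wasserstein spaces -- the discrete case}, J. Math. Anal. Appl. \textbf{480} (2019), 123435.

\bibitem{GTV2} Gy.P. Geh\'er, T. Titkos and D. Virosztek, \emph{Isometric study of Wasserstein spaces -- the real line}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5855--5883.

\bibitem{Kle} V.L. Klee, \emph{Convex sets in linear spaces}, Duke Math. J. \textbf{18} (1951), 443--466.

\bibitem{Klo} B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Euclidean spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 297--323.

\bibitem{MS} E. Marczewski and R. Sikorski, \emph{Measures in non-separable metric spaces}, Colloq. Math. \textbf{1} (1948), 133--139.

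\bibitem{Mo} L. Moln\'ar, \emph{L\'evy isometries of the space of probability distribution functions}, J. Math. Anal. Appl. \textbf{380} (2011), 847--852.

\bibitem{Na} S. Nakajima, \emph{\"Uber konvexe Kurven und Fl\"achen}, T\^ohoku Math. J. \textbf{29} (1928), 227--230.

\bibitem{Pr} Yu.V. Prokhorov, \emph{Convergence of random processes and limit theorems in probability theory}, Theory Probab. Appl. \textbf{1} (1956), 157--214.

\bibitem{Ti} H. Tietze, \emph{\"Uber Konvexheit im kleinen und im gro\ss en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen}, Math. Z. \textbf{28} (1928), 697--707.

\bibitem{Vi} D. Virosztek, \emph{Maps on probability measures preserving certain distances -- a survey and some new results}, Acta Sci. Math. (Szeged) \textbf{84} (2018), 65--80.

\end{thebibliography}

\end{document}
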